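\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}
\newcommand{\eps}{\varepsilon}
\newcommand{\bN}{\mathbf N}
\newcommand{\bT}{\mathbf T}
\newcommand{\be}{\mathbf e}

\title{Homoclinic excursions and energy growth for a billiard inside a time-dependent domain close to an ellipse: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a billiard in an ellipse whose semi-axes vary periodically in time and whose boundary carries a quartic deformation of size $\delta$. Dettmann, Fain and Turaev proved that it has trajectories whose energy grows to infinity from any initial value above $C/|\delta|$. We give a short, self-contained proof. In a frame that dilates with the table, a modified energy changes at a bounded rate between collisions, is unaffected by collisions on the major axis, and increases at every other collision while the ellipse is becoming flatter. One well-timed trip along the separatrix therefore outweighs all the losses of a period. A trajectory that makes such trips for ever is found by intersecting nested arcs. The proof uses no scattering maps, KAM theory or shadowing theorems. It requires only that the ratio of the semi-axes be nonconstant, and it shows that the energy grows at least linearly in time.
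\end{abstract}

\section{Introduction and main results}

A billiard describes a free particle confined to a planar domain by elastic reflections at the boundary. When the domain is an ellipse, the motion is integrable. The bouncing orbit on the major axis is then a saddle, and its separatrices consist of the trajectories through the foci. Polynomial deformations of the ellipse can split these separatrices \cite{LT,Tab,DR}.

If the boundary moves, it exchanges energy with the particle. Unbounded growth of the energy is known as Fermi acceleration \cite{Fermi}. It is prevented by KAM curves for a particle between two walls that oscillate smoothly enough \cite{LL}, and for a smoothly breathing circle \cite{KP}. Gelfreich and Turaev \cite{GT08} showed how to obtain it from a horseshoe of the frozen billiard. For oscillating ellipses it was observed numerically in \cite{LDS}.

Dettmann, Fain and Turaev \cite{DFT} studied the table bounded by the oval of the curve
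\begin{equation}\label{table}
\frac{q_1^2}{a^2(t)}+\frac{q_2^2}{b^2(t)}=1+\frac{2\delta q_2^4}{b^4(t)},\qquad 0<|\delta|\ll1 .
\end{equation}
Assuming that $a/b$ has a nondegenerate critical point, they proved that the kinetic energy $\mathcal E=\frac12|\dot q|^2$ can grow to infinity from any value $\mathcal E_0\ge C/|\delta|$. As they point out, the method of \cite{GT08} applies only from energies of order $\delta^{-2}$. Their proof belongs to the geometric theory of Arnold diffusion. It constructs a normally hyperbolic cylinder with its invariant foliations, and evaluates the Melnikov function of the moving ellipse in elliptic functions. It then approximates the inner map and the scattering map \cite{DLS} by Hamiltonian flows, and concludes with KAM theory and the shadowing lemmas of \cite{GT17,GLS}. We know of no other proof with the threshold $C/|\delta|$.

Here we prove the following statement, which contains Theorem 1.1 of \cite{DFT}.

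\begin{theorem}\label{main}
Let $0<b(t)<a(t)$ be $C^5$ functions with a common period, and suppose that $a/b$ is not constant. There are constants $\delta_0,C>0$, depending only on $a$ and $b$, with the following property. Whenever $0<|\delta|\le\delta_0$ and $\mathcal E_0\ge C/|\delta|$, the billiard in \eqref{table} has a trajectory, starting at some time $t_0$, such that
\[
\mathcal E(t_0)=\mathcal E_0,\qquad \mathcal E(t)\ge \frac{\mathcal E_0+t-t_0}{C}\quad\text{for all }t\ge t_0 .
\]
\end{theorem}

The idea is to divide all lengths by $a(t)$ and rescale time. The ends of the major axis are then at rest, and the table changes only through its aspect ratio $\beta=b/a$. Let $1/\eps$ be the speed of the particle in this frame. There is a modified energy $H$ that drifts by $O(1)$ per period during the flights. A collision at height $Y$ changes it by an amount comparable to $-\beta'Y^2/\eps$.

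We keep the particle exponentially close to the axis, except for one trip along the separatrix at a moment when $-\beta'/\eps$ is a large constant. This trip gains more than the rest of the period can lose. During the trip the table is static up to errors of order $\eps^2$. If $\eps^2\ll|\delta|$, the splitting of the \emph{static} separatrices dominates these errors and lets us steer the particle back to the axis. This is the origin of the threshold $C/|\delta|$.

The strategy of leaving the axis near a critical point of $a/b$ is that of \cite{DFT}, although we use none of the results of that paper. The dilating frame is classical \cite{BK}. The function $H$ and its balance law appear, for tables of constant shape, in the work of Batisti\'c \cite[eq.~(25)]{Bat}. The static Melnikov function is known from \cite{DR}, and we rederive it. Cones and nested curves are standard tools \cite{Moser}, and related constructions were applied to Arnold diffusion in \cite{CG}. Our contribution is to combine the sign of the collision term with a single trip per period, which makes the crudest estimates sufficient.

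Section 2 describes the static billiard, and Section 3 the time-dependent billiard map. Section 4 constructs the two kinds of motion, near the axis and along the separatrix. Section 5 estimates the energy and proves Theorem \ref{main}. The Melnikov function is computed in Appendix A.

Throughout, the constants in $O(\cdot)$ depend only on $a$ and $b$, and $f\asymp g$ means that $f/g$ lies between two such positive constants.

\section{Static elliptic billiard}

Consider the ellipse $z_1^2+z_2^2/\beta^2=1$, where $0<\beta<1$. Its foci are $(\pm c,0)$, and we define $h>0$ by
\[
c=\sqrt{1-\beta^2}=\tanh(h/2),\qquad \beta=\sech(h/2).
\]
An oriented line is given by its direction $\be=(\cos\psi,\sin\psi)$ and its moment $\ell=z\wedge\be$, where $z$ is any point on it. All our tables are centrally symmetric, so we identify lines that differ by $z\mapsto-z$. A line is then a point $u=(\psi,\ell)$ with $\psi$ taken modulo $\pi$. The major axis is $u=0$, and the mirror symmetry in this axis is $u\mapsto-u$.

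The billiard map $F$ sends a line to its reflection. It preserves
\[
I=\ell^2-c^2\sin^2\psi
\]
(see Appendix A). The lines with $I<\beta^2$ cross the ellipse transversally, and $F$ is a smooth diffeomorphism of this region. Near $u=0$ we use the coordinates
\[
\xi=\ell-c\sin\psi,\qquad \eta=\ell+c\sin\psi,\qquad\text{in which }I=\xi\eta .
\]

The point $z^0(\tau)=(-\tanh\tau,\ \beta\sech\tau)$ lies on the ellipse and satisfies
\[
z^0(\tau)-(\pm c,0)=\beta\sech\tau\,\bigl(-\sinh(\tau\pm h/2),\,1\bigr).
\]
Let $u^0(\tau)$ be the line from $(-c,0)$ to $z^0(\tau)$. Its reflection passes through $(c,0)$, so the last formula gives
\[
F(u^0(\tau))=u^0(\tau+h).
\]
This is the separatrix. In the coordinates $(\xi,\eta)$ it is $(-2c\sech(\tau-h/2),\,0)$ for large negative $\tau$, and $(0,\,-2c\sech(\tau-h/2))$ for large positive $\tau$. In particular, $DF(0)=\diag(\lambda,\lambda^{-1})$ with $\lambda=\exp h>1$.

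Now deform the ellipse to the oval
\begin{equation}\label{G}
G:=\tfrac12(z_1^2+Y^2-1)-\delta Y^4=0,\qquad Y=z_2/\beta .
\end{equation}
When the line $u^0(\tau)$ is reflected in this oval, $I$ changes by $\delta g(\tau)+O(\delta^2)$ for some function $g$. The Melnikov function is $M(\tau)=\sum_{n\in\mathbb Z}g(\tau+nh)$. The following lemma is proved in Appendix A.

\begin{lemma}\label{melnikov}
We have
\[
M(\tau)=-\frac{4\beta^2}{c}\,\frac{d}{d\tau}\sum_{n\in\mathbb Z}\sech^2(\tau+nh).
\]
Moreover, $M(0)=0$ and $\partial_\tau M(0)>0$.
\end{lemma}

\section{Time-dependent perturbed elliptic billiard}

\subsection{The dilating frame}

Put $z=q/a(t)$ and $ds=dt/a^2(t)$, and let a prime denote $d/ds$. The new velocity is $w=z'=a\dot q-\dot aq$. Free motion becomes
\[
z''=-k(s)z,\qquad k=a^3\ddot a ,
\]
and the wall \eqref{table} becomes \eqref{G} with $\beta=\beta(s)=b/a$. The functions $\beta\in C^5$ and $k\in C^3$ have a common period $P$ in $s$.

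At an elastic collision, the jump of the velocity is normal to the wall and the derivative of $G$ along the trajectory is reversed. Both properties survive the change of variables. Let $\bN=\nabla_zG$. The outward normal velocity of the wall is
\[
V=-\frac{\partial_sG}{|\bN|}=\beta'\,Y^2\,\frac{1-4\delta Y^2}{\beta|\bN|},
\]
and a collision replaces the normal component $w_\perp$ of $w$ by $2V-w_\perp$. Hence the modified energy
\[
H=\tfrac12|w|^2+\tfrac12k(s)|z|^2
\]
satisfies
\begin{equation}\label{balance}
H'=\tfrac12k'|z|^2=O(1)\quad\text{in flight},\qquad \Delta H=-2V(w_\perp-V)\quad\text{at a collision}.
\end{equation}
At high speeds, $H\asymp|w|^2\asymp\mathcal E$.

\subsection{The billiard map}

We record the state just after a collision as $x=(u,s,\eps)$, where $u$ is the line along which the particle leaves the wall and $\eps=1/|w|$. The quantities $F,I,\xi,\eta,\lambda$ are evaluated at $\beta=\beta(s)$. Let $Bx=\bar x=(\bar u,\bar s,\bar\eps)$ be the state just after the next collision. We always assume that $|\delta|$ and $\eps$ are small.

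\begin{lemma}\label{map}
The map $B$ is defined for $I\le\beta^2/2$, and
\begin{gather}
\bar u=F(u)+\delta f_0+\eps f_1,\qquad \bar s=s+\eps r,\qquad \bar\eps=\eps+\eps^2f_2,\label{B}\\
I(\bar x)-I(x)=\delta g_0+\eps\beta'(s)\,g_1+\eps^2g_2 .\label{dI}
\end{gather}
Here $r,f_i,g_i$ are $C^2$ functions of $(x,\delta)$ up to $\eps=0$, periodic in $s$, and $r\asymp1$. On the axis $u=0$, the quantities $\bar u$, $\partial_ur$, $g_i$ and $dg_i$ vanish. For $\eps=\delta=0$ and $u=u^0(\tau)$ we have $g_0=g(\tau)$.
\end{lemma}

\begin{proof}
Write the time as $s+\eps\sigma$, and put $p=\eps\beta'(s)$ and $\omega=\eps^2$. In the time $\sigma$ the particle starts with unit speed and obeys $d^2z/d\sigma^2=-\omega k(s+\eps\sigma)z$. The aspect ratio of the wall is
\[
\beta(s)+p\sigma+\omega\int_0^\sigma(\sigma-\sigma_1)\,\beta''(s+\eps\sigma_1)\,d\sigma_1 .
\]
Treat $p$ and $\omega$ as independent small parameters. For $p=\omega=0$ we have the static billiard in \eqref{G}, whose wall is crossed uniformly transversally. By the implicit function theorem, the flight time $r$, the reflected line, the final speed and the increment of $I$ are $C^3$ functions of $(x,\delta,p,\omega)$.

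The increment of $I$ vanishes for $\delta=p=\omega=0$. By Hadamard's lemma it equals $\delta g_0+pg_1+\omega g_2$ with $g_i\in C^2$. The same argument applies to $\bar u-F(u)$, and to the final speed $\eps/\bar\eps$, which equals $1$ for $p=\omega=0$. This gives \eqref{B} and \eqref{dI}.

For all values of the parameters, a particle on the axis stays there, so $\bar u=g_i=0$ for $u=0$. By the mirror symmetry, $r$ and the $g_i$ are even in $u$. The remaining claims follow.
\end{proof}

We note two consequences. First, $\log(\bar\eps/\eps)=O(\bar s-s)$. Therefore
\begin{equation}\label{slow}
\text{over a time $s$ of at most $P+4$, the value of $\eps$ changes by a bounded factor.}
\end{equation}
Second, $w_\perp\asymp1/\eps$ just before a collision. By \eqref{balance}, the collision that ends the flight from $x$ changes $H$ by
\begin{equation}\label{jump}
\Delta H=-\Theta\,\frac{\beta'(\bar s)}{\eps}\,Y^2,\qquad\text{where }\Theta\asymp1\text{ and }Y=O(|u|).
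\end{equation}

\subsection{Phase space near the major axis}

We measure $u$ and $du$ by the maximum norm, in the coordinates $(\xi,\eta)$ near the axis and $(\psi,\ell)$ elsewhere. For a tangent vector $v=(du,ds,d\eps)$ put
\[
\|v\|=\max\bigl\{|du|,\ |ds|/\eps,\ |d\eps|/\eps^{3/2}\bigr\}.
\]
Lemma \ref{map} gives
\begin{equation}\label{gi}
g_i=O(|u|),\qquad dg_i(v)=O(|u|\,\|v\|).
\end{equation}
It also gives $dr=O(|u|+\eps)\|v\|$, and hence
\[
\frac{d\bar s}{\eps}=\frac{ds}{\eps}+r\frac{d\eps}{\eps}+dr=\frac{ds}{\eps}+O(|u|+\sqrt\eps)\|v\|,\qquad d\bar\eps=d\eps+O(\eps^2)\|v\| .
\]
So $\|DB\|=O(1)$ everywhere. Near the axis, in the components $(d\xi,\,d\eta,\,ds/\eps,\,d\eps/\eps^{3/2})$,
\begin{equation}\label{DB}
DB=\diag(\lambda,\lambda^{-1},1,1)+O(|u|+|\delta|+\sqrt\eps).
\end{equation}

Fix $\gamma>1$ with $\gamma^2<\min_s\lambda$. Let $U$ be the box $|\xi|,|\eta|\le\rho$. Call a vector $v$ \emph{unstable} if $|d\xi|=\|v\|>0$.

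\begin{lemma}\label{box}
For a sufficiently small $\rho$, fixed from now on, the following hold for $x\in U$.
\begin{enumerate}
\item[(a)] We have $|\bar\eta|\le\gamma^{-2}|u|$. If $|\xi|\ge|\eta|$, then $\bar\xi$ has the sign of $\xi$ and $|\bar\xi|\ge\gamma^2|\xi|$, so that $|\bar\xi|\ge|\bar\eta|$. If $|\eta|\ge|\xi|$, then $\bar\eta$ has the sign of $\eta$.
\item[(b)] If $v$ is unstable, then $\bar v=DB\,v$ is unstable and $\|\bar v\|\ge\|v\|$. If $\bar v$ is not unstable, then $\|\bar v\|\le\gamma\|v\|$.
\item[(c)] If an orbit $x_0,\dots,x_N$ lies in $U$, then $|u_n|\le\rho\,\gamma^{-2\min(n,N-n)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\kappa$ bound the norm of the error in \eqref{DB}. Since the axis is invariant, $\bar u$ differs from $(\lambda\xi,\lambda^{-1}\eta)$ by at most $\kappa|u|$. Parts (a) and (b) follow once $\kappa$ is so small that
\[
\lambda-\kappa\ge\gamma^2,\qquad \lambda^{-1}+\kappa\le\gamma^{-2},\qquad \kappa<\lambda^{-1},\qquad 1+\kappa\le\gamma .
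\]
For (c), apply (a). If $|\xi_n|\ge|\eta_n|$, then $|u|$ grows by a factor of at least $\gamma^2$ at each later step. Otherwise $|\xi|<|\eta|$ at all earlier points, and $|u|$ has shrunk by a factor of at least $\gamma^2$ at each earlier step.
\end{proof}

\section{Motion near the axis and along the separatrix}

Let $K$ be a large constant, to be fixed in Section 5. The constants in $O(\cdot)$ and $\asymp$ do not depend on $K$. We write $o(1)$ for quantities that tend to zero uniformly as
\begin{equation}\label{limit}
|\delta|+\eps^2/|\delta|\to0
\end{equation}
with $K$ fixed. Lemma \ref{wait}, Proposition \ref{trip} and Lemma \ref{cycle} assume that the left-hand side of \eqref{limit} is sufficiently small on the curve $\Gamma$ from which they start.

\subsection{Waiting near the axis}

A \emph{crossing curve} is a $C^1$ arc in $U$ that has unstable tangent vectors and joins the faces $\xi=-\rho$ and $\xi=\rho$. Along such a curve, $s$ varies by $O(\eps)$ and $\eps$ by a factor $1+O(\sqrt\eps)$. By Lemma \ref{box}(a,b), if $\Gamma$ is a crossing curve then so is $B(\Gamma)\cap U$. We call it the \emph{successor} of $\Gamma$. It is the image of a subarc of $\Gamma$.

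To a crossing curve we attach the integer $m=\lceil\eps^{-1/2}\rceil$, evaluated at its point $\xi=0$. Note that
\begin{equation}\label{m}
m\eps=o(1),\qquad \gamma^{-m}=o(\eps^2)=o(\delta).
\end{equation}
We say that the curve is \emph{ready} if it arises from another crossing curve by taking successors at least $2m$ times, and if
\[
K\le-\beta'(s)/\eps\le K^2\quad\text{at all its points}.
\]

\begin{lemma}\label{wait}
Let $K$ be large enough. Starting from any crossing curve $\Gamma$ and taking successors, one reaches a ready curve after a time $s$ between $1$ and $P+3$.
\end{lemma}

\begin{proof}
Let $(s_0,\eps_0)$ be the values of $(s,\eps)$ at a point of $\Gamma$. Since $\beta$ is periodic and nonconstant, $\beta'$ takes every small negative value in each period. Choose $s_*\in[s_0+2,\,s_0+2+P]$ with $\beta'(s_*)=-K^{3/2}\eps_0$.

By \eqref{slow}, $\eps\asymp\eps_0$ up to time $s_0+P+3$, and each step advances $s$ by an amount $\asymp\eps_0$. So after a number of steps $\asymp1/\eps_0$, which exceeds $2m$, we reach a curve on which $s=s_*+O(\eps_0)$. On this curve $-\beta'(s)/\eps\asymp K^{3/2}$, and this lies in $[K,K^2]$ when $K$ is large.
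\end{proof}

\subsection{A trip along the separatrix}

The aspect ratio $\beta(s)$ ranges over a compact subset of $(0,1)$. By Lemma \ref{melnikov} we can therefore fix $\tau_0\in(0,1)$ and an integer $n_0$ such that, for all $s$,
\[
\partial_\tau M\asymp1\ \text{ for }|\tau|\le\tau_0,\qquad |u^0(\tau)|\le\rho/2\ \text{ for }|\tau|\ge n_0h-1 .
\]

\begin{proposition}\label{trip}
Every ready curve $\Gamma$ has a subarc with the following properties. Number the orbits of its points so that they start at $x_{-n_0}$. Then $x_n\in U$ for $n_0\le n\le2m$, the points $x_{2m}$ form a crossing curve, and the flight from $x_0$ ends at a point with $|Y|\ge\frac12$.
\end{proposition}

\begin{proof}
Let $(s_*,\eps)$ be the values of $(s,\eps)$ at the point $\xi=0$ of $\Gamma$, and take $h,u^0,g,M$ for $\beta=\beta(s_*)$. For $|\tau|\le\tau_0$, let $x_{-n_0}(\tau)$ be the point of $\Gamma$ with the same $\xi$-coordinate as $u^0(\tau-n_0h)$. Denote its orbit by $x_n(\tau)$, and put $v_n=\partial_\tau x_n$ and $I_n=I(x_n)$.

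\medskip\noindent\emph{Step 1. The change of $I$ is given by the static Melnikov function.}
The preceding $2m$ points of each orbit lie on crossing curves. By Lemma \ref{box}(b,c), the bounds
\begin{equation}\label{bounds}
\text{(i)}\quad |u_n|=O(\gamma^{-2|n|}),\qquad\qquad\text{(ii)}\quad \|v_n\|=O(\gamma^{|n|})
\end{equation}
hold for $-m\le n\le-n_0$. In particular, $I_{-m}$ and $\partial_\tau I_{-m}$ are $O(\gamma^{-m})=o(\delta)$.

For $|n|\le m$, as long as the orbit stays in the domain of $B$, we have $\eps_n\asymp\eps$ and $\beta'(s_n)=O(\eps(K^2+|n|))$. Thus the coefficients $\eps\beta'(s)$ and $\eps^2$ in \eqref{dI} are $O(\eps^2(K^2+|n|))$ at $x_n$, and their derivatives along $v_n$ are $O(\eps^2(K^2+|n|))\|v_n\|$. Since $\eps^2=o(\delta)$, formulas \eqref{dI} and \eqref{gi} give
\begin{equation}\label{step}
\begin{aligned}
I_{n+1}-I_n&=\delta\bigl[\,g_0(x_n)+o(1)(1+|n|)\,|u_n|\,\bigr],\\
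\partial_\tau(I_{n+1}-I_n)&=\delta\bigl[\,dg_0(v_n)+o(1)(1+|n|)\,|u_n|\,\|v_n\|\,\bigr].
\end{aligned}
\end{equation}
Wherever \eqref{bounds} holds, both brackets are $O((1+|n|)\gamma^{-|n|})$, which is summable. The first bracket needs only (i).

Summing over $-m\le n<-n_0$ shows that $I_{-n_0}=O(\delta)$ in $C^1[-\tau_0,\tau_0]$. Since $I=\xi\eta$ and $|\xi_{-n_0}|\asymp1$, the same is true of $\eta_{-n_0}$. So $u_{-n_0}(\tau)$ is $o(1)$-close in $C^1$ to $u^0(\tau-n_0h)$. The map $F$ is a diffeomorphism and $\partial_\tau s_n,\partial_\tau\eps_n=O(\eps)\|v_n\|$. Applying \eqref{B} forwards and backwards, we get
\begin{equation}\label{conv}
u_n(\tau)=u^0(\tau+nh)+o(1)\quad\text{in }C^1[-\tau_0,\tau_0],\quad\text{for each fixed }n\in\mathbb Z .
\end{equation}
Consequently the orbits are defined up to $x_{n_0}$, which lies in the interior of $U$, and \eqref{bounds} holds up to $n=n_0$. Also, the flight from $x_0$ ends at $|Y|=\sech\tau+o(1)>\frac12$.

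Now let $j\le m$ be an index that tends to infinity in the limit \eqref{limit}. Sum \eqref{step} over $-m\le n<j$. By \eqref{conv} and dominated convergence,
\begin{align}
I_j&=\delta\,\bigl(M(\tau)+o(1)\bigr)&&\text{if (i) holds for }-m\le n\le j,\label{M0}\\
\partial_\tau I_j&=\delta\,\bigl(\partial_\tau M(\tau)+o(1)\bigr)&&\text{if (i) and (ii) hold for }-m\le n\le j.\label{M1}
\end{align}

\medskip\noindent\emph{Step 2. The two end orbits leave $U$ through opposite faces by step $2m$.}
Let $\tau=\pm\tau_0$. Let $j$ be the first $n\ge n_0$ with $|\xi_n|\ge|\eta_n|$, or $j=m$ if there is no such $n<m$. By \eqref{conv}, $\eta_{n_0}<0$ and $j\to\infty$. By Lemma \ref{box}(a), the orbit stays in $U$ up to step $j$, satisfies (i) there, and has $\eta_j<0$. So \eqref{M0} gives
\[
\xi_j\eta_j=\delta\,\bigl(M(\pm\tau_0)+o(1)\bigr),\qquad\text{where }\pm M(\pm\tau_0)\asymp1 .
\]
In view of (i) and \eqref{m}, this rules out $j=m$. Hence $|\xi_j|\ge|\eta_j|$, and so $|\xi_j|\ge\gamma^{-m}$ by \eqref{m} again. Moreover, $\xi_j$ has opposite signs at the two ends. From step $j$ on, $\xi$ keeps its sign and grows by a factor of at least $\gamma^2$ per step. This proves the claim.

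\medskip\noindent\emph{Step 3. Orbits that stay in $U$ have unstable tangent vectors.}
Let $S$ be the set of $\tau$ for which $x_n\in U$ for $n_0\le n\le2m$, and let $\tau\in S$. By Lemma \ref{box}(c), the bound (i) holds up to $n=m$. Suppose that $v_m$ is not unstable. By Lemma \ref{box}(b), none of $v_{n_0},\dots,v_m$ is unstable, and (ii) also holds up to $n=m$. Then \eqref{M1} gives $|\partial_\tau I_m|\asymp|\delta|$. But $I=\xi\eta$ gives
\[
\partial_\tau I_m=O(|u_m|\,\|v_m\|)=O(\gamma^{-m})=o(\delta),
\]
a contradiction. So $v_m$ is unstable, and therefore so is $v_{2m}$.

\medskip\noindent\emph{Step 4. Choice of the subarc.}
By Lemma \ref{box}(a), an orbit can leave $U$ only through a face $\xi=\pm\rho$, and an orbit that touches such a face crosses it at the next step. So the values of $\tau$ whose orbits first leave $U$ through a given face, by step $2m$, form a relatively open set. These two sets are disjoint, and by Step 2 each contains an end of $[-\tau_0,\tau_0]$. Their complement $S$ is therefore a nonempty compact subset of $(-\tau_0,\tau_0)$.

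For $\tau\in S$ the points $x_{n_0},\dots,x_{2m-1}$ lie in the interior of $U$. Near such a $\tau$, the set $S$ is thus defined by $|\xi_{2m}|\le\rho$ alone, and $\partial_\tau\xi_{2m}\ne0$ by Step 3. Hence any component of $S$ is an interval that $\xi_{2m}$ maps monotonically onto $[-\rho,\rho]$. It gives the required subarc.
\end{proof}

\section{Energy growth}

A \emph{cycle} consists of a trip, given by Proposition \ref{trip}, followed by a wait, given by Lemma \ref{wait}. It carries a subarc of a ready curve onto a new ready curve. By \eqref{m}, it takes a time $s$ between $1$ and $P+4$.

\begin{lemma}\label{cycle}
If $K$ is large enough, then $H$ increases by at least $1$ along every orbit of a cycle that starts from a ready curve $\Gamma$.
\end{lemma}

\begin{proof}
Let $x_{-n_0},\dots,x_N$ be such an orbit. By \eqref{slow}, all the $\eps_n$ are comparable to $\eps=\eps_{-n_0}$. Put $d_n=\min(|n|,N-n)$. Since $x_n\in U$ for $n_0\le n\le N$, Lemma \ref{box}(c) gives $|u_n|=O(\gamma^{-2d_n})$.

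Both ends of the orbit lie on ready curves, where $\beta'<0$, and $\beta'$ changes by $O(\eps)$ per step. Hence $\beta'(s_{n+1})\le O(\eps)(1+d_n)$. By \eqref{jump}, the collision that ends the flight from $x_n$ lowers $H$ by at most $O((1+d_n)\gamma^{-4d_n})$. The sum of these bounds over $n$ is $O(1)$. By \eqref{balance}, the flights also change $H$ by $O(1)$ in total.

On the other hand, the collision that ends the flight from $x_0$ has $Y^2\ge\frac14$ and $-\beta'(s_1)/\eps\ge K-O(1)$. By \eqref{jump} we conclude that
\[
H(x_N)-H(x_{-n_0})\ge K/A-A
\]
for a constant $A>0$ independent of $K$. Take $K\ge A(A+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $K$ as in Lemmas \ref{wait} and \ref{cycle}. Since $H\asymp\eps^{-2}$, there are $\delta_0,C_1>0$ such that, for $0<|\delta|\le\delta_0$, all the results above apply to curves on which $H\ge C_1/|\delta|$.

Choose $t_0$ with $\dot a(t_0)=0$, so that $w=a\dot q$ at this moment. Let $\Gamma_0$ be the segment
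\[
|\xi|\le\rho,\qquad \eta=0,\qquad s=s(t_0),\qquad 1/\eps=a(t_0)\sqrt{2\mathcal E_0}.
\]
It is a crossing curve, and all its points have energy $\mathcal E_0$. Let $\mathcal E_0\ge C/|\delta|$ with $C$ large. Lemma \ref{wait} leads from $\Gamma_0$ to a ready curve on which $H\asymp\mathcal E_0$, by \eqref{slow}, and so $H\ge C_1/|\delta|$. By Lemma \ref{cycle}, each cycle preserves this inequality. We can therefore perform cycles indefinitely.

The points of $\Gamma_0$ that complete the first $j$ cycles form a nonempty compact arc, and these arcs are nested. Take a point in their intersection. Its trajectory starts with energy $\mathcal E_0$, and after $j$ cycles it has $H\ge\mathrm{const}\cdot\mathcal E_0+j$. The durations of the cycles are bounded above and below, and within a cycle the energy changes by a bounded factor. Since $H\asymp\mathcal E$, we obtain $\mathcal E(t)\ge(\mathcal E_0+t-t_0)/C$ for all $t\ge t_0$, after enlarging $C$ if necessary.
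\end{proof}

\appendix
\section{Computation of the Melnikov function}

We prove Lemma \ref{melnikov}. The line through $z$ with unit direction $\be$ has $I=Q(\be,\be)$, where
\[
Q(\be,\mathbf f)=(z\wedge\be)(z\wedge\mathbf f)-c^2e_2f_2 .
\]
At a point of the oval \eqref{G}, the vector $\bN=(z_1,\,(Y-4\delta Y^3)/\beta)$ is normal and $\bT=(-N_2,N_1)$ is tangent. Reflection reverses the normal component of $\be$, so it changes $I$ by
\begin{equation}\label{refl}
-4\,|\bN|^{-4}\,(\be\cdot\bT)\,(\be\cdot\bN)\,Q(\bT,\bN).
\end{equation}
On $G=0$ we have
\[
z\wedge\bT=1-2\delta Y^4,\qquad z\wedge\bN=\frac{z_1Y}{\beta}(c^2-4\delta Y^2),\qquad T_2N_2=\frac{z_1Y}{\beta}(1-4\delta Y^2),
\]
and therefore
\[
Q(\bT,\bN)=-\frac{2\delta}{\beta}\,z_1Y^3\,(2\beta^2+c^2Y^2)+O(\delta^2).
\]
This vanishes for $\delta=0$, which shows that $F$ preserves $I$.

To find $g(\tau)$ we may now evaluate the other factors in \eqref{refl} at $\delta=0$. There $z_1=-\tanh\tau$, $Y=\sech\tau$ and $\be=(-\tanh(\tau-h/2),\,\sech(\tau-h/2))$. The addition formulas give $\be\cdot\bN=1$ and $\be\cdot\bT=-cY/\beta$, so $|\bN|^2=1+c^2Y^2/\beta^2$. Using $dY/d\tau=z_1Y$, we obtain
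\[
g(\tau)=-8c\beta^2\,\frac{z_1Y^4(2\beta^2+c^2Y^2)}{(\beta^2+c^2Y^2)^2}
=-\frac{4\beta^2}{c}\,\frac{d}{d\tau}\,\frac{c^2Y^4}{\beta^2+c^2Y^2}.
\]
Since $c/\beta=\sinh(h/2)$,
\[
\frac{c^2Y^4}{\beta^2+c^2Y^2}=\sech^2\tau-\frac1{\cosh^2\tau+\sinh^2(h/2)}
=\sech^2\tau-\frac{\tanh(\tau+h/2)-\tanh(\tau-h/2)}{\sinh h}.
\]
When we sum over $\tau+h\mathbb Z$, the last term telescopes to a constant. This proves the formula for $M$.

Finally, the Fourier transform of $\sech^2$ is $\pi\nu/\sinh(\pi\nu/2)$, which is positive. By Poisson summation,
\[
\sum_{n\in\mathbb Z}\sech^2(\tau+nh)=\sum_{j\ge0}A_j\cos(2\pi j\tau/h),
\]
with positive and exponentially decaying coefficients $A_j$. At $\tau=0$ the first derivative of this series vanishes and the second is negative. Hence $M(0)=0$ and $\partial_\tau M(0)>0$. \qed

\end{document}
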